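\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{B\'ezivin's linear independence theorem\\ without a dominant root}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Call a sequence \emph{linear recurrent} if its generating function is rational. Let $A(1),A(2),\ldots$ be an unbounded linear recurrent sequence of non-zero rational integers. For large~$n$ we have
\begin{equation}\label{eq-A}
A(n)=\sum_i\lambda_i(n)\theta_i^n
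\end{equation}
with non-zero polynomials~$\lambda_i$ and distinct non-zero algebraic numbers~$\theta_i$, the \emph{roots} of~$A$. The sequence is \emph{non-degenerate} if no quotient $\theta_i/\theta_j$ with $i\ne j$ is a root of unity. A root is \emph{dominant} if its modulus exceeds that of every other root. To~$A$ we attach the entire function
\begin{equation*}
f(z)=\sum_{n=0}^\infty\frac{z^n}{A(1)A(2)\cdots A(n)}.
\end{equation*}

Our first result concerns the values of~$f$ when there is no dominant root.

\begin{theorem}\label{th-1}
If $A$ is non-degenerate and has no dominant root, then the numbers
\begin{equation*}
1,\ f^{(s)}(\alpha)\qquad(\alpha\in\QQ^*,\ s\ge0)
\end{equation*}
are linearly independent over~$\QQ$.
\end{theorem}

No condition is imposed on the points. The theorem applies, for example, to every non-degenerate Lucas sequence of negative discriminant, such as the sequence $1,1,-1,-3,-1,5,7,\ldots$ with $A(n+2)=A(n+1)-2A(n)$.

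Theorem~\ref{th-1} follows from a criterion that holds for every~$A$ as above, degenerate or not. It shows that all $\QQ$-linear relations between $1$ and the numbers $f^{(s)}(\alpha)$ come from telescoping.

\begin{theorem}\label{th-2}
Let $B$ be a linear recurrent sequence of rational numbers. The number
\begin{equation*}
\xi=\sum_{n=1}^\infty\frac{B(n)}{A(1)A(2)\cdots A(n)}
\end{equation*}
is rational if and only if there is a linear recurrent sequence~$w$ of rational numbers with
\begin{equation}\label{eq-telescope}
B(n)=A(n)w(n-1)-w(n)\qquad(n\ge1).
\end{equation}
\end{theorem}

This in turn is deduced from a statement about recurrences of any order. We write $h$ for the absolute logarithmic height.

\begin{theorem}\label{th-3}
Let $K$ be a number field and $A_0,\ldots,A_{d_0-1}$ linear recurrent sequences in~$K$. Suppose a sequence $u(n)\in K$ satisfies
\begin{equation}\label{eq-monic}
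u(n+d_0)=\sum_{i=0}^{d_0-1}A_i(n)u(n+i)
\end{equation}
for all large~$n$, and $h(u(n))=O(n)$. Then $u$ is linear recurrent.
\end{theorem}

In particular, an integer solution of~\eqref{eq-monic} of at most exponential growth satisfies a recurrence with constant coefficients. Solutions of recurrences with linear recurrent coefficients are also known as $C^2$-finite sequences~\cite{KM}.

For sequences with a dominant root, the linear independence of values of~$f$ was proved by B\'ezivin~\cite{Be88,Be90}, under multiplicative conditions on the points. The case $A(n)=P(q^n)$ was developed further in~\cite{AV,KRVZ,Ro10}, and the case $A(n)=P(n,q^n)$ in~\cite{Ro11}; here $P$ is a polynomial, and the last two papers give measures. For $A(n)=n$, Theorem~\ref{th-2} is the form of the Lindemann--Weierstrass theorem proved by B\'ezivin and Robba~\cite{BR}, see also~\cite{BBR}. As far as we know, without a dominant root even the irrationality of $f(\alpha)$ for all $\alpha\in\QQ^*$ was open. Our results are qualitative and give no measure.

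The reduction of such questions to the linear recurrence of the normalized tails of the series is B\'ezivin's. With a dominant root these tails have an asymptotic expansion, whose terms can be cancelled one after another by difference operators, as in~\cite{KRVZ,Ro10}. Without a dominant root there is no expansion of that kind. We cancel terms using polynomials of high degree in the tails, in place of linear forms. The cost of this is controlled by Lemma~\ref{lem-dimension}.

\section{Construction of an auxiliary linear form}\label{sec-form}

Fix a number field~$K$ and a finitely generated torsion-free group $\Gamma\subset K^*$ with basis $\gamma_1,\ldots,\gamma_r$ ($r\ge0$). Fix also a place~$v$ of~$K$, with $|\cdot|_v$ extending the usual or a $p$-adic absolute value of~$\QQ$.

We use the growth theorem of Evertse and van der Poorten--Schlickewei. It says that if $G(n)=\sum_i\lambda_i(n)\theta_i^n$ is a non-empty, non-degenerate sum with $\lambda_i\in K[x]\setminus\{0\}$ and $\theta_i\in K^*$, then
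\begin{equation}\label{eq-growth}
\lim_{n\to\infty}|G(n)|_v^{1/n}=\max_i|\theta_i|_v.
\end{equation}
In particular, $G(n)\ne0$ for large~$n$. This follows from~\cite[Theorem~2]{Ev}; see also \cite{PS}, \cite[Appendix]{FH} and, for arbitrary~$v$, \cite[Lemma~4.1]{Xi}.

Let $\cS$ be the ring of $K$-valued sequences, two sequences being identified if they agree for large~$n$. The shift $(\sigma b)(n)=b(n+1)$ is an automorphism of~$\cS$. Denote the sequences $n$ and $\gamma_i^n$ by $x$ and~$y_i$. By~\eqref{eq-growth} they are algebraically independent over~$K$, and every non-zero polynomial in them is invertible in~$\cS$. So $\cS$ contains
\begin{equation*}
R=K[x,y_1^{\pm1},\ldots,y_r^{\pm1}],\qquad L=K(x),\qquad F=L(y_1,\ldots,y_r).
\end{equation*}
The \emph{degree} of a Laurent polynomial $P=\sum_{\mathbf a\in\ZZ^r}p_{\mathbf a}y^{\mathbf a}$, $p_{\mathbf a}\in L$, is the largest $\ell^1$-norm $|\mathbf a|$ with $p_{\mathbf a}\ne0$. Thus $x$ is ignored, and $\sigma$ preserves degrees.

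For $b\in\cS$ put
\begin{equation*}
\|b\|=\|b\|_v=\limsup_{n\to\infty}|b(n)|_v^{1/n}.
\end{equation*}
Whenever $\|b\|$ and $\|b'\|$ are finite,
\begin{equation*}
\|b+b'\|\le\max\{\|b\|,\|b'\|\},\qquad\|bb'\|\le\|b\|\,\|b'\|,\qquad\|\sigma b\|=\|b\|.
\end{equation*}
By~\eqref{eq-growth}, $\|ab\|=\|a\|\,\|b\|$ for $a\in F$, and
\begin{equation}\label{eq-Gauss}
\Bigl\|\sum p_{\mathbf a}y^{\mathbf a}\Bigr\|=\max_{p_{\mathbf a}\ne0}|\gamma^{\mathbf a}|_v\qquad(p_{\mathbf a}\in L).
\end{equation}
Hence $\|\cdot\|$ is a non-archimedean absolute value on~$F$, trivial on~$L$. This is so even if $v$ is archimedean.

In this section and the next, $u\in\cS$ is a non-zero sequence with $h(u(n))=O(n)$ whose shifts $u_k=\sigma^ku$ ($k\ge0$) are linearly dependent over~$F$. Take a relation
\begin{equation}\label{eq-minimal}
a_0u_0+\ldots+a_du_d=0,\qquad a_i\in R,\quad a_d\ne0,
\end{equation}
with the least possible~$d$. Then $u_0,\ldots,u_{d-1}$ are linearly independent over~$F$. Also $a_0\ne0$, since otherwise we could apply~$\sigma^{-1}$. Therefore $\sigma$ is an automorphism of the algebra
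\begin{equation*}
\cA=F[u_0,\ldots,u_{d-1}]\subset\cS.
\end{equation*}
This algebra is reduced, but it may have zero divisors. Let $\cA_N$ be the $L$-span of the products $y^{\mathbf a}u_0^{k_0}\cdots u_{d-1}^{k_{d-1}}$ with $|\mathbf a|+\sum k_i\le N$. Every element of~$\cA$ can be brought into some~$\cA_N$ by a factor from~$F^*$.

\begin{lemma}\label{lem-Liouville}
There is a constant $c_1>0$ such that $e^{-c_1N}\le\|b\|\le e^{c_1N}$ for all $N\ge1$ and all non-zero $b\in\cA_N$.
\end{lemma}

\begin{proof}
A factor from~$L^*$ does not change~$\|b\|$. So we may assume that $b$ is a polynomial over~$K$ in $x,y_i,y_i^{-1},u_i$, of degree at most~$N$ in each variable except~$x$. Then
\begin{equation*}
h(b(n))\le N\Bigl(2n\sum_ih(\gamma_i)+\sum_{i<d}h(u(n+i))\Bigr)+O_b(\log n)\le cNn+O_b(\log n),
\end{equation*}
where $c$ is independent of $b$ and~$N$. For the infinitely many~$n$ with $b(n)\ne0$ we have $\bigl|\log|b(n)|_v\bigr|\le[K:\QQ]\,h(b(n))$, and the lemma follows.
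\end{proof}

Thus $\|\cdot\|$ is a norm on~$\cA$. Let $\widehat\cA$ be the completion. It contains the completion~$\widehat F$ of~$F$.

Call $\eta\in\widehat F$ \emph{admissible} if there is a constant~$C$ such that for every integer $k\ge1$ one can find $P,Q\in L[y^{\pm1}]$, $Q\ne0$, with
\begin{equation}\label{eq-admissible}
\deg P,\ \deg Q\le Ck,\qquad\|\eta-P/Q\|\le e^{-k}.
\end{equation}
It suffices to have degrees $O(k)$ and error $O(\varepsilon^k)$ for some $\varepsilon<1$, since $k$ can be replaced by a fixed multiple. Adding, multiplying and inverting approximants, we see that the admissible elements form a field~$\Phi$ with $F\subset\Phi\subset\widehat F$.

The next lemma is a version of the factorization of a difference operator along its Newton polygon (see~\cite[Chapters~2 and~14]{Ke}). We need the additional fact that the coefficients are admissible.

\begin{lemma}\label{lem-form}
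Suppose that $\|a_i\|>\|a_d\|$ for some~$i$. Then there are an index $\nu<d$ and $\eta_0,\ldots,\eta_{\nu-1}\in\Phi$ such that in~$\widehat\cA$
\begin{equation}\label{eq-form}
u_\nu-\sum_{i<\nu}\eta_iu_i=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the largest index for which $\|a_\nu\|$ is maximal; then $\nu<d$. For $\rho>1$ close enough to~$1$ there is $\delta\in(0,1)$ with $\|a_i\|\rho^i\le\delta\|a_\nu\|\rho^\nu$ for all $i\ne\nu$. For $m\ge\nu$, applying $\sigma^{m-\nu}$ to~\eqref{eq-minimal} gives
\begin{equation}\label{eq-step}
u_m=\sum_{m'\ge0}b_{m,m'}u_{m'},\qquad\|b_{m,m'}\|\le\delta\rho^{m-m'}.
\end{equation}
Here $b_{m,m+i-\nu}=-\sigma^{m-\nu}(a_i/a_\nu)$ for $0\le i\le d$, $i\ne\nu$, and all other $b_{m,m'}$ are zero.

By a \emph{path} of length~$s$ we mean a sequence of non-negative integers $m_0=\nu,m_1,\ldots,m_s$ with $m_j\ge\nu$ and $|m_{j+1}-m_j|\le d$ for $j<s$. Its \emph{weight} is $\prod_{j<s}b_{m_j,m_{j+1}}$, and has norm at most $\delta^s\rho^{\nu-m_s}$. For $i<\nu$ let $\eta_i$ be the sum of the weights of all paths ending at~$i$. This series converges in~$\widehat F$.

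Starting from~$u_\nu$, substitute~\eqref{eq-step} for every~$u_m$ with $m\ge\nu$, and do this $s$ times. We obtain $\sum_{i<\nu}\eta_iu_i$, with the~$\eta_i$ truncated to paths of length at most~$s$, plus a remainder. The remainder comes from paths of length~$s$ with $m_s\ge\nu$. Since $\|u_m\|=\|u\|$ for all~$m$, its norm is at most $\delta^s\|u\|$. Letting $s\to\infty$ gives~\eqref{eq-form}.

It remains to show that $\eta_i$ is admissible. Let $\eta_{i,k}$ be the contribution of the paths with all $m_j<\nu+k$. Every other path has length at least~$k/d$, so
\begin{equation*}
\|\eta_i-\eta_{i,k}\|\le\rho^\nu\delta^{k/d}.
\end{equation*}
Form the matrix $M=(b_{m,m'})$ and the column $\mathbf b=(b_{m,i})$, where $\nu\le m,m'<\nu+k$. By~\eqref{eq-step}, $M^s\to0$. Hence $I-M$ is invertible, and $\eta_{i,k}$ is the first entry of $\sum_{s\ge0}M^s\mathbf b=(I-M)^{-1}\mathbf b$. After we multiply row~$m$ of $(I-M\mid\mathbf b)$ by $\sigma^{m-\nu}a_\nu$, each non-zero entry is, up to sign, a shift of some~$a_j$. By Cramer's rule, $\eta_{i,k}$ is a quotient of Laurent polynomials of degree at most $k\max_j\deg a_j$.
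\end{proof}

\section{Non-vanishing lemma}

We show that a relation such as~\eqref{eq-form} is impossible. Two preliminary lemmas are needed.

\begin{lemma}\label{lem-dimension}
Fix $\eta_1,\ldots,\eta_s\in\Phi$ and $c>0$. For each $N\ge2$ there is an $L$-subspace $V_N\subset F$ with
\begin{equation*}
\dim_LV_N=O\bigl((N\log N)^r\bigr)
\end{equation*}
such that every polynomial in $\eta_1,\ldots,\eta_s$ over~$L$ of total degree at most~$N$ differs from an element of~$V_N$ by an element of norm at most~$e^{-cN}$.
\end{lemma}

\begin{proof}
Since the norm is ultrametric and trivial on~$L$, it is enough to treat monomials. Take the approximants~\eqref{eq-admissible} for $k=1,2,4,\ldots$ and their successive differences. This gives expansions
\begin{equation*}
\eta_i=\sum_{j\ge0}\frac{P_{i,j}}{Q_j},\qquad\deg P_{i,j},\ \deg Q_j\le C2^j,
\end{equation*}
in which $Q_j$ does not depend on~$i$. For a constant $\lambda\ge1$ we have
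\begin{equation*}
\|P_{i,0}/Q_0\|\le e^\lambda,\qquad\|P_{i,j}/Q_j\|\le\exp(-2^{j-1})\quad(j\ge1).
\end{equation*}

Expand a monomial of degree at most~$N$. A term with $m_j$ factors of second index~$j$ has norm at most $\exp\bigl(\lambda N-\sum_{j\ge1}m_j2^{j-1}\bigr)$. Put $T=2(c+\lambda)N$ and $M_j=\lfloor T/2^j\rfloor$. Always $m_0\le N\le M_0$, and the terms with $m_j>M_j$ for some $j\ge1$ have norm at most~$e^{-cN}$. Each remaining term has the form $P/Q$, where
\begin{equation*}
Q=\prod_{2^j\le T}Q_j^{M_j},\qquad\deg P\le\sum_{2^j\le T}C2^jM_j\le CT(1+\log_2T).
\end{equation*}
Let $V_N$ consist of all such fractions. The Laurent polynomials of degree at most~$D$ form an $L$-space of dimension at most $(2D+1)^r$, which gives the bound.
\end{proof}

The proof of the next lemma extends the usual ramification argument for finite difference extensions of a rational function field in one variable (cf.~\cite[Chapter~1]{vdPS}).

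\begin{lemma}\label{lem-domain}
If $\fp$ is a minimal prime ideal of~$\cA$, then $\Phi\otimes_F(\cA/\fp)$ is a domain.
\end{lemma}

\begin{proof}
Let $\Omega$ be the fraction field of~$\cA/\fp$, and let $E$ be the algebraic closure of $F$ in~$\Omega$. The extension $E/F$ is finite. Since $\sigma$ permutes the finitely many minimal primes, some power $\tau=\sigma^m$, $m\ge1$, fixes~$\fp$. It acts on~$\Omega$, on~$E$, and on the integral closure $R_E$ of $R$ in~$E$.

The points of $\operatorname{Spec}R$ over which the finite map $\operatorname{Spec}R_E\to\operatorname{Spec}R$ is not \'etale form a proper closed $\tau$-stable set. Its ideal~$I$ is non-zero and $\tau$-stable. The iterates under~$\tau$ of a non-zero element of~$I$ span a finite-dimensional $K$-space, on which the eigenvalues of~$\tau$ lie in~$\Gamma$. So $I$ contains an eigenvector $\sum p_{\mathbf a}(x)y^{\mathbf a}$, say with eigenvalue~$\kappa$. Then
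\begin{equation*}
\gamma^{m\mathbf a}p_{\mathbf a}(x+m)=\kappa p_{\mathbf a}(x).
\end{equation*}
If $p_{\mathbf a}\ne0$, this forces $\gamma^{m\mathbf a}=\kappa$, and $p_{\mathbf a}$ must be constant. Only one~$\mathbf a$ can occur, so the eigenvector is a unit and $I=R$.

Thus the covering is \'etale. By the Riemann existence theorem, every connected finite \'etale covering of $\mathbb A^1\times\mathbb G_m^r$ over~$\overline\QQ$ is dominated by one given by $z_i^l=y_i$ ($1\le i\le r$). Consequently $E$ embeds over~$F$ into
\begin{equation*}
F'=K'(x,z_1,\ldots,z_r),\qquad z_i^l=y_i,
\end{equation*}
for some $l\ge1$ and some finite extension $K'/K$.

Extend $\|\cdot\|$ to an absolute value on~$F'$ by the Gauss formula
\begin{equation*}
\Bigl\|\sum p_{\mathbf a}z^{\mathbf a}\Bigr\|=\max_{p_{\mathbf a}\ne0}|\gamma^{\mathbf a}|_v^{1/l}\qquad(p_{\mathbf a}\in K'(x)).
\end{equation*}
Let $(\omega_j)$ be a basis of~$K'/K$. The products $\omega_jz^{\mathbf a}$, $\mathbf a\in\{0,\ldots,l-1\}^r$, form a basis of~$F'/F$. The norm of an $F$-linear combination of them equals the largest norm of its terms, as one sees by clearing denominators and using~\eqref{eq-Gauss}. Therefore $\widehat F\otimes_FF'$ is the completion of~$F'$, and so is a field.

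Its subring $E'=\Phi\otimes_FE$ is a domain of finite dimension over~$\Phi$, hence a field. The extension $\Omega/E$ is regular, because $E$ is algebraically closed in~$\Omega$ and the characteristic is zero. So $\Phi\otimes_F\Omega=E'\otimes_E\Omega$ is a domain. It contains $\Phi\otimes_F(\cA/\fp)$.
\end{proof}

\begin{lemma}\label{lem-non-vanishing}
The multiplication map $\pi\colon\Phi\otimes_F\cA\to\widehat\cA$ is injective. In particular, $u_0,\ldots,u_{d-1}$ are linearly independent over~$\Phi$ in~$\widehat\cA$.
\end{lemma}

\begin{proof}
Suppose that $\pi(\ell)=0$ with $\ell\ne0$. As $\cA$ is reduced, it embeds in the product of its quotients by the minimal primes. So for some minimal prime~$\fp$ the image of~$\ell$ in $\Phi\otimes_F(\cA/\fp)$ is non-zero. Put
\begin{equation*}
t=\dim\cA/\fp,\qquad\cC=\bigl(\Phi\otimes_F(\cA/\fp)\bigr)/(\ell).
\end{equation*}
Choose $g\in\cA\setminus\fp$ lying in all the other minimal primes. Then $g\fp=0$, and we may assume that $g\in\cA_{N_0}$ for some~$N_0$. The map $b\mapsto g\pi(b)$ induces a $\Phi$-linear map $\varphi\colon\cC\to\widehat\cA$. Since $\varphi(1)=g\ne0$, the ring~$\cC$ is non-zero. By Lemma~\ref{lem-domain} it is a proper quotient of a finitely generated $\Phi$-domain of dimension~$t$. Hence $t\ge1$ and $\dim\cC\le t-1$.

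By Noether normalization there are $Z_1,\ldots,Z_{t-1}$ and $G_1=1,G_2,\ldots,G_l$ in~$\cC$ such that $\cC=\sum_j\Phi[Z]G_j$. Write
\begin{equation*}
u_iG_j=\sum_kP_{i,j,k}(Z)G_k\qquad(0\le i<d,\ 1\le j\le l),
\end{equation*}
where the $P_{i,j,k}$ are polynomials over~$\Phi$, of degree at most~$c_2$, say. Let $\eta_1,\ldots,\eta_s$ be a list of all their coefficients together with the~$y_i^{\pm1}$. Repeated use of these relations shows that every $b\in\cA_N$ satisfies
\begin{equation}\label{eq-expansion}
gb=\sum_{j=1}^l\sum_{|\mu|\le c_2N}\beta_{j,\mu}\,\varphi(Z^\mu G_j),
\end{equation}
where $\mu\in\ZZ_{\ge0}^{t-1}$ and each $\beta_{j,\mu}$ is a polynomial in $\eta_1,\ldots,\eta_s$ over~$L$ of total degree at most~$N$. Lifting the $Z_i$ and~$G_j$ to $\Phi\otimes_F\cA$ and using submultiplicativity, we get
\begin{equation*}
\|\varphi(Z^\mu G_j)\|\le e^{c_3N}\qquad(|\mu|\le c_2N)
\end{equation*}
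with $c_3>0$ independent of~$N$.

The set $\mathcal B_N$ of elements of~$\widehat\cA$ of norm at most $e^{-(2c_1+1)N}$ is an $L$-subspace. Apply Lemma~\ref{lem-dimension} with $c=c_3+2c_1+1$ to the $O(N^{t-1})$ coefficients in~\eqref{eq-expansion}. It follows that the $L$-linear map
\begin{equation}\label{eq-map}
\cA_N\to\widehat\cA/\mathcal B_N,\qquad b\mapsto gb,
\end{equation}
has rank $O\bigl(N^{r+t-1}(\log N)^r\bigr)$.

On the other hand, some $t$ of the elements $u_0,\ldots,u_{d-1}$ are algebraically independent over~$F$ modulo~$\fp$. The monomials of degree at most~$N$ in these and in $y_1,\ldots,y_r$ give $\binom{N+r+t}{r+t}$ elements of~$\cA_N$ that are linearly independent over~$L$ modulo~$\fp$. For large $N\ge N_0$ this number exceeds the rank, so the kernel of~\eqref{eq-map} contains some $b\notin\fp$. Then $gb\notin\fp$. Thus $gb$ is a non-zero element of~$\cA_{2N}$ with $\|gb\|<e^{-2c_1N}$, contrary to Lemma~\ref{lem-Liouville}.
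\end{proof}

\section{Main proposition}

We keep $K$, $\Gamma$, $R$, $F$ and~$\cS$ from Section~\ref{sec-form}, and now let the place~$v$ vary.

\begin{proposition}\label{prop-main}
Let $u\in\cS$ satisfy $h(u(n))=O(n)$. If the shifts $u_k=\sigma^ku$ $(k\ge0)$ span a finitely generated $R$-module, then they span a finitely generated $K[x]$-module.
\end{proposition}

\begin{proof}
We may assume that $u\ne0$. The shifts are linearly dependent over~$F$, so we have a minimal relation~\eqref{eq-minimal}; it does not depend on~$v$. Lemmas~\ref{lem-form} and~\ref{lem-non-vanishing} show that
\begin{equation}\label{eq-slopes}
\|a_i/a_d\|_v\le1\qquad\text{for all $i$ and all places~$v$.}
\end{equation}
Write $u_k=\sum_{i<d}c_{k,i}u_i$ with $c_{k,i}\in F$. Setting $c_{k,-1}=0$, we have
\begin{equation*}
c_{k+1,i}=\sigma(c_{k,i-1})-\sigma(c_{k,d-1})\,a_i/a_d.
\end{equation*}
By~\eqref{eq-slopes} and induction, $\|c_{k,i}\|_v\le1$ for all $k$, $i$ and~$v$.

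Finite generation over~$R$ provides a non-zero $\Delta\in R$ with $\Delta c_{k,i}\in R$ for all $k$ and~$i$. If $y^{\mathbf a}$ occurs in some $\Delta c_{k,i}$, then \eqref{eq-Gauss} gives
\begin{equation*}
|\gamma^{\mathbf a}|_v\le\|\Delta\|_v\qquad\text{for all~$v$.}
\end{equation*}
Since $\|\Delta\|_v=1$ for almost all~$v$, these numbers $\gamma^{\mathbf a}\in K$ have bounded height. By Northcott's theorem, $\mathbf a$ lies in a finite set independent of $k$ and~$i$. So all the~$u_k$ lie in the $K[x]$-module generated by finitely many elements $\Delta^{-1}y^{\mathbf a}u_i$. As $K[x]$ is noetherian, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{th-3}}

Proposition~\ref{prop-main} will reduce the theorem to the case of polynomial coefficients. That case is treated by a $p$-adic argument of the kind introduced by B\'ezivin and Robba~\cite{BR}; compare the divisibility of Hankel determinants in~\cite[Section~4]{KRVZ}.

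\begin{lemma}\label{lem-polynomial}
Theorem~\ref{th-3} holds when all the $A_i$ are polynomials.
\end{lemma}

\begin{proof}
Write $d=d_0$. Dropping initial terms, assume that \eqref{eq-monic} holds for $n\ge0$. Choose a positive integer~$D$ such that $\cO=\cO_K[1/D]$ contains $u(0),\ldots,u(d-1)$ and the coefficients of the~$A_i$. The columns $Y(n)=(u(n),\ldots,u(n+d-1))^{\mathsf T}$ lie in~$\cO^d$ and satisfy $Y(n+1)=M(n)Y(n)$ for a matrix $M(x)$ over~$\cO[x]$.

For a prime $p\nmid D$ put
\begin{equation*}
T(x)=M(x+p-1)\cdots M(x),\qquad\chi(X)=\det(XI-T(0))=\sum_{i=0}^d\chi_iX^i,
\end{equation*}
and let $\Lambda=\chi(\sigma^p)$. Modulo~$p$, the product $T(j+1)$ is a cyclic rearrangement of~$T(j)$. So all the $T(j)$, $j\ge0$, have the same characteristic polynomial modulo~$p$, and $\chi(T(j))\equiv0\pmod p$. We claim that
\begin{equation}\label{eq-divisibility}
(\Lambda^ku)(j)\in p^{\lceil k/2\rceil}\cO\qquad(j,k\ge0).
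\end{equation}

Fix~$j$, and let $I_k$ be the ideal of~$\cO[x]$ spanned over~$\cO$ by the $p^a(x-j)^b$ with $2a+b\ge k$. Then $I_1I_k\subset I_{k+1}$, and $T(x+ip)\equiv T(j)\pmod{I_1}$. By the binomial formula, $c(x+ip)\equiv c(x)\pmod{I_{k+1}}$ for $c\in I_k$. If $\mathbf c(x)$ is a row with entries in~$I_k$, then $\Lambda$ takes the sequence $\mathbf c(n)Y(n)$ to $\mathbf c'(n)Y(n)$, where
\begin{equation*}
\mathbf c'(x)=\sum_{i=0}^d\chi_i\,\mathbf c(x+ip)\,T(x+(i-1)p)\cdots T(x)\equiv\mathbf c(x)\chi(T(j))\equiv0\pmod{I_{k+1}}.
\end{equation*}
By induction, $(\Lambda^ku)(n)=\mathbf c(n)Y(n)$ for a row~$\mathbf c$ with entries in~$I_k$. Setting $n=j$ proves~\eqref{eq-divisibility}.

Now let $H_N=\det(u(i+j))_{0\le i,j<N}$, and put $k_i=\lfloor i/(dp)\rfloor$. The operator $\sigma^{i-dpk_i}\Lambda^{k_i}$ is monic of degree~$i$ in~$\sigma$. Hence row operations replace row~$i$ by the values of $\sigma^{i-dpk_i}\Lambda^{k_i}u$, without changing~$H_N$. By~\eqref{eq-divisibility}, $H_N$ is divisible in~$\cO$ by a power of~$p$ with exponent at least
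\begin{equation*}
\frac12\sum_{i<N}k_i\ge\frac{N(N-1)}{4dp}-\frac N2.
\end{equation*}
So for every fixed~$P$, if $H_N\ne0$, then
\begin{equation*}
h(H_N)=h(1/H_N)\ge\frac{N^2}{4d}\sum_{p\le P,\ p\nmid D}\frac{\log p}p-O_P(N).
\end{equation*}

On the other hand, $H_N\in\cO$, and $|u(n)|_v\le e^{O(n+1)}$ at the finitely many places that are archimedean or divide~$D$. Thus $h(H_N)\le c_4N^2$ with a constant~$c_4$. Since $\sum_p(\log p)/p$ diverges, we can fix~$P$ so that the sum above exceeds~$4dc_4$. Then $H_N=0$ for all large~$N$, and $u$ is linear recurrent by Kronecker's criterion.
\end{proof}

We turn to the general case. Enlarge~$K$ so that it contains the roots of all the~$A_i$ and the coefficients in their representations~\eqref{eq-A}. Let $\Gamma_1$ be the group generated by these roots, and let $m$ be the order of its torsion subgroup. Then $\Gamma=\{\gamma^m:\gamma\in\Gamma_1\}$ is torsion-free. For every $j\ge0$, the sequences $n\mapsto A_i(mn+j)$ belong to the corresponding ring~$R$.

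Fix $j$ with $0\le j<m$. By~\eqref{eq-monic}, the $R$-module generated by the sequences
\begin{equation*}
n\mapsto u(mn+j+i)\qquad(0\le i<d_0)
\end{equation*}
contains these sequences for all $i\ge0$. In particular, it contains all forward shifts of $\tilde u(n)=u(mn+j)$. Since $R$ is noetherian, Proposition~\ref{prop-main} applies to~$\tilde u$. Hence for some $d\ge1$ we have $\sigma^d\tilde u\in\sum_{i<d}K[x]\,\sigma^i\tilde u$, and $\tilde u$ is linear recurrent by Lemma~\ref{lem-polynomial}. This holds for each~$j$, so $u$ is linear recurrent.\qed

\section{Proofs of Theorems~\ref{th-1} and~\ref{th-2}}

We first check convergence. Choose $K$, $m$ and~$R$ for the single sequence~$A$ as in the preceding section. For any integer~$c$ the sequence $n\mapsto A(mn+j)-c$ lies in~$R$, so it either vanishes for large~$n$ or has finitely many zeros. Thus on each residue class modulo~$m$, either $A$ is eventually constant or $|A(n)|\to\infty$. The second alternative occurs at least once, because $A$ is unbounded. As $|A(n)|\ge1$ for all~$n$, we get $|A(n+1)\cdots A(n+m)|\to\infty$. Consequently, for every $C>1$ there is $c>0$ with
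\begin{equation}\label{eq-product}
|A(n+1)\cdots A(n+k)|\ge cC^k\qquad(n,k\ge0).
\end{equation}
In particular, $f$ is entire and the series for~$\xi$ converges.

\begin{proof}[Proof of Theorem~\ref{th-2}]
If \eqref{eq-telescope} holds, the series telescopes, and $\xi=w(0)$ by~\eqref{eq-product}.

Conversely, let $\xi\in\QQ$, and put
\begin{equation*}
w(n)=\sum_{k=1}^\infty\frac{B(n+k)}{A(n+1)\cdots A(n+k)}\qquad(n\ge0).
\end{equation*}
Then $w(0)=\xi$, and \eqref{eq-telescope} holds. Since $B$ grows at most exponentially, so does~$w$, by~\eqref{eq-product}. There is a positive integer~$D$ with $D\xi\in\ZZ$ and $D^nB(n)\in\ZZ$ for $n\ge1$. By~\eqref{eq-telescope}, $D^{n+1}w(n)\in\ZZ$. Therefore $h(w(n))=O(n)$.

Apply to~\eqref{eq-telescope} a monic polynomial in~$\sigma$ with rational coefficients that annihilates $B(n)$ for large~$n$. The result is a recurrence of the form~\eqref{eq-monic} for~$w$. By Theorem~\ref{th-3}, $w$ is linear recurrent.
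\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
Suppose that a finite sum $\sum c_{\alpha,s}f^{(s)}(\alpha)$ is rational, where the $c_{\alpha,s}\in\QQ$ are not all zero. The sequence
\begin{equation*}
B(n)=\sum_{\alpha,s}c_{\alpha,s}\,n(n-1)\cdots(n-s+1)\,\alpha^{n-s}
\end{equation*}
is not eventually zero, and all its roots are rational. The corresponding number~$\xi$ is rational. Theorem~\ref{th-2} gives a linear recurrent solution~$w$ of~\eqref{eq-telescope}, which is not eventually zero either.

Let $\varrho$ and $\varrho'$ be the largest moduli of the roots of $A$ and~$w$. By Fatou's lemma the roots of~$A$ are algebraic integers, and they form a Galois-stable set. If $\varrho\le1$, they would all be roots of unity by Kronecker's theorem. This is impossible, since $A$ is non-degenerate and has at least two roots. So $\varrho>1$.

Denote by $A^*$ and~$w^*$ the sums of the terms of $A$ and~$w$ whose roots have modulus $\varrho$ and~$\varrho'$, respectively. Since $\varrho\varrho'>\varrho'$, equation~\eqref{eq-telescope} shows that the terms of~$B$ with roots of modulus~$\varrho\varrho'$ add up to $A^*(n)w^*(n-1)$.

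Let $G$ be the group generated by the roots of $A$ and~$w$. Choose a total order on the free abelian group $G/G_{\mathrm{tors}}$ compatible with multiplication. By hypothesis, $A^*$ has at least two roots, and their classes in this group are distinct. Let $\lambda_+(n)\theta_+^n$ and $\lambda_-(n)\theta_-^n$ be the terms of~$A^*$ of largest and smallest class. Let $w_+$ and~$w_-$ be the sums of the terms of~$w^*$ of largest and smallest class. The parts of $A^*(n)w^*(n-1)$ of largest and smallest class are
\begin{equation*}
\lambda_+(n)\theta_+^nw_+(n-1)\qquad\text{and}\qquad\lambda_-(n)\theta_-^nw_-(n-1).
\end{equation*}
Neither is eventually zero, and their classes differ. So $B$ has two roots of the same modulus whose quotient is not a root of unity. But two rational numbers of the same modulus have quotient~$\pm1$, a contradiction.
\end{proof}

\end{document}
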